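# A short proof of the holonomy classification of quasi-homogeneous foliations in $(\mathbb C^2,0)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genzmer's theorem classifies quasi-homogeneous foliations with a given separatrix by the holonomy of one exceptional curve. We prove the analytic and formal versions together, by one induction on the weighted degree. Convergence follows from the maximum principle on a bidisc. The original statement omits a necessary condition, the equality of the Camacho–Sad indices on that curve. We include this condition, and show that it can be dropped for a given separatrix exactly when the separatrix is irreducible.

## 1. The theorem

### Setting

We treat two cases at once. In the *analytic* case $\mathcal O=\mathbb C\{x,y\}$, and in the *formal* case $\mathcal O=\mathbb C[[x,y]]$. Coordinates, diffeomorphisms and conjugacies are analytic or formal accordingly. In the formal case, objects on a blow-up are formal along the exceptional divisor.

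A singular foliation $\mathcal F$ is given by a 1-form $\omega$ whose two coefficients in $\mathcal O$ are coprime and vanish at $0$. As in [G], we assume that $\mathcal F$ is a *non-dicritical generalized curve*. This means that it has finitely many separatrices, with union $S=\{f=0\}$ and $f$ reduced, and that its reduction of singularities $E:M\to(\mathbb C^2,0)$ has no saddle-node. Concretely, near each point of $E^{-1}(0)$ the foliation is defined by one of the forms
$$
\begin{aligned}
&\frac{d\xi}{\xi}+b\,d\zeta, &&\text{where }E^{-1}(S)=\{\xi=0\},\\
&\frac{d\xi}{\xi}+b\,\frac{d\zeta}{\zeta},\quad b(0)\notin\mathbb Q_{\le 0}, &&\text{where }E^{-1}(S)=\{\xi\zeta=0\}.
\end{aligned}\tag{1}
$$
Here $b=b(\xi,\zeta)$ has no pole. By [CLS], any embedded resolution of $S$ can serve as $E$. We reprove this in §2.

Given coprime positive integers $\alpha,\beta$, put
$$t\cdot(x,y)=(t^\alpha x,t^\beta y),\qquad R=\alpha x\,\partial_x+\beta y\,\partial_y .$$
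A function or form is *homogeneous of degree $k$* if this action multiplies it by $t^k$. The foliation is *quasi-homogeneous* if $f$ can be taken to be a homogeneous polynomial, for suitable coordinates and weights. Then $f$ is, up to a constant, a product of distinct factors of the form $x$, $y$ or $y^\alpha-\kappa x^\beta$ with $\kappa\neq0$.

We take for $E$ the toric sequence of blow-ups that resolves the pencil $z=y^\alpha/x^\beta$. Its last exceptional curve $D\simeq\mathbb P^1$ is the *central component*. This $E$ is the minimal embedded resolution of $S$, unless $S$ is already a normal crossing. In that case we take $f=xy$ and $\alpha=\beta=1$. Thus $D$ is intrinsically attached to $S$.

Choose integers $m,n$ with $\alpha n-\beta m=1$. The toric chart of $M$ along $D\setminus\{0,\infty\}$ is
$$x=t^\alpha z^m,\qquad y=t^\beta z^n,\qquad (t,z)\in\mathbb C\times\mathbb C^*. \tag{2}$$
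In it, $D=\{t=0\}$ and $R=t\,\partial_t$.

### The invariants

In any local coordinates $(t,z)$ with $D=\{t=0\}$, the foliation is a differential equation
$$\frac{dt}{dz}=\sum_{j\ge0}a_j(z)\,t^{j+1}. \tag{3}$$
Solving (3) along a path $\ell$ in $D$ that avoids the singular points gives the final value of $t$ as an invertible power series $H_\ell$ in the initial value. The coefficients of $H_\ell$ are found successively from linear differential equations, and $H_\ell$ converges in the analytic case.

Loops give the *projective holonomy representation*
$$\pi_1(D\setminus\mathrm{Sing})\to\mathrm{Diff}(\mathbb C,0).$$
It describes the monodromy of a local first integral vanishing simply on $D$, so its conjugacy class does not depend on coordinates.

The form $a_0\,dz$ on $D$ depends only on the equation $t$ of $D$. Replacing $t$ by $\rho t$, with $\rho$ a unit, adds to it the holomorphic form $(d\rho/\rho)|_D$, which does not depend on the foliation. By (1), $a_0\,dz$ has simple poles at the singular points and no other poles. Its residues are the *Camacho–Sad indices* on $D$.

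**Theorem.** *Let $\mathcal F$ and $\tilde{\mathcal F}$ be quasi-homogeneous foliations, both analytic or both formal. They are conjugate if and only if there is a diffeomorphism $\Phi$ of $(\mathbb C^2,0)$ with $\Phi(S)=\tilde S$ such that, under the induced identification of the central components:*

- **(H)** *the projective holonomy representations are conjugate in $\mathrm{Diff}(\mathbb C,0)$;*
- **(I)** *the Camacho–Sad indices at corresponding points are equal.*

*If $\Phi$ is the identity and $f$ is homogeneous, the conjugacy can be taken of the form $(x,y)\mapsto(v^\alpha x,v^\beta y)$, with $v$ a unit of $\mathcal O$.*

This is the "Convergent statement" and the "Formal statement" of [G], with one correction. **Condition (I) is not written in the arXiv version of [G], and both statements are false without it.** Holonomy determines the indices only modulo $\mathbb Z$, and §4 gives an explicit counterexample. That section also recovers the statements exactly as printed for every curve $S$ for which they are true. We add no other hypothesis. In particular, resonances, small divisors and arbitrary holonomy groups are allowed.

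### Earlier proofs, and what is new

Mattei and Moussu [MM] extended conjugacies of holonomy to reduced singularities by lifting paths and estimating the lifts. Moussu [Mo] and Cerveau–Moussu [CM] applied this method to nilpotent singularities, lifting paths with respect to the orbits of $R$.

Genzmer [G] treats general weights. He builds a conjugacy near every exceptional component and adjusts these conjugacies along the divisor to obtain an unfolding. He then uses an existence theorem for unfoldings with prescribed separatrices, followed by Mattei's triviality theorem [Ma]. The formal case is left to the reader.

The simplest proof for general weights known to me is that of Câmara and Scárdua [CaS], in the analytic case. They classify the foliation near each exceptional component, form the cocycles that obstruct gluing the resulting conjugacies, and trivialize these cocycles.

The new point here is that no gluing is needed. We lift paths only over an open part of $D$ and expand the resulting map by weighted degree. Every term turns out to be a polynomial in the original variables $x,y$. This proves the formal statement, and the maximum principle then gives the analytic one. The proof uses no unfoldings, no classification of reduced singularities or of their automorphisms, and no estimate of lifted paths near a singular point.

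Several ingredients have precedents. Lemma 1 is a known property of generalized curves (see Rouillé [R]). Step 1 is a version of the Takens normal form of [Ma]. Conjugacies along the orbits of $R$ are also used for formal normal forms (see [P, §3]). The use of Laurent series and convexity, or the maximum principle, in place of path estimates is due to Diaw and Loray [DL] and to Chaves [Ch], at a single singular point with non-nilpotent linear part. All these ingredients are proved below.

## 2. Generalized curves along arcs

**Lemma 1.** *Let $\omega$ define a non-dicritical generalized curve with separatrix $S=\{f=0\}$. For every holomorphic arc $\gamma:(\mathbb C,0)\to(\mathbb C^2,0)$ not contained in $S$, the form $\gamma^*(\omega/f)$ has a pole of order exactly one.*

*Proof.* Let $E$ be any reduction satisfying (1). The coefficients of $\omega$ are coprime and $f$ is reduced. So, on small open sets covering $E^{-1}(0)$, we can write
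$$E^*(\omega/f)=h_i\,\theta_i ,$$
where $\theta_i$ is a unit times a form (1), and the $h_i$ are local equations of a divisor $Z$ supported on $E^{-1}(0)$.

Let $C$ be an exceptional component. By (1), the residue of $\theta_i$ along $C$ is a holomorphic function without zeros, even at crossing points. On overlaps,
$$(h_i/h_j)|_C=\operatorname{Res}_C\theta_j\big/\operatorname{Res}_C\theta_i .$$
Hence the line bundle of $Z$ is trivial on $C$, and $Z\cdot C=0$. The intersection matrix of the exceptional components is negative definite, so $Z=0$.

Thus $E^*(\omega/f)$ is locally a unit times a form (1). Lift $\gamma$ to an arc $(\xi(s),\zeta(s))$, in coordinates centred where the lift meets $E^{-1}(0)$. On this arc, the form (1) has at most a simple pole, with residue $\operatorname{ord}\xi$ or $\operatorname{ord}\xi+b(0)\operatorname{ord}\zeta$. Neither is zero. ∎

*Remark.* The lemma implies the fact quoted from [CLS], in both cases. On any embedded resolution of $S$, each germ of the foliation along the exceptional divisor is again a non-dicritical generalized curve, possibly regular, with separatrix $\xi=0$ or $\xi\zeta=0$. Its form $\omega/f$ is accordingly $a\,d\xi/\xi+b\,d\zeta$ or $a\,d\xi/\xi+b\,d\zeta/\zeta$. The arcs $(s^N,s^k)$, with $N,k\geq 1$, give $a(0)\ne0$ in the first case and $Na(0)+kb(0)\ne0$ in the second. Since saddle-nodes are excluded, this is (1).

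## 3. Proof of the theorem

The conditions are necessary, because a conjugacy maps $S$ to $\tilde S$ and lifts to the resolutions, and the invariants do not depend on coordinates.

For the converse, replace $\tilde{\mathcal F}$ by $\Phi^*\tilde{\mathcal F}$. We may then assume that $\Phi$ is the identity and that both foliations have separatrix $f=0$, with $f$ homogeneous. Objects attached to $\tilde{\mathcal F}$ carry a tilde. Put
$$U=\{xyf\ne0\}\subset\mathbb C^2,\qquad D^*=\{z\in\mathbb C^*: f(z^m,z^n)\ne0\}.$$
The chart (2) identifies $U$ with $\mathbb C^*\times D^*$.

### Step 1. Normalization

The branches of $S$ are tangent to both $R$ and $\mathcal F$, so $\omega(R)=gf$ with $g\in\mathcal O$. On an arc $t\mapsto t\cdot p$ with $p\in U$, the form $\omega/f$ equals $g(t\cdot p)\,dt/t$. By Lemma 1, $g$ is a unit. Dividing $\omega$ by $g$, we may assume that
$$\eta:=\omega/f\quad\text{satisfies}\quad\eta(R)=1 .$$

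Write $\eta=\sum_j\eta_j$, with $\eta_j$ homogeneous of degree $j$. **Each $f\eta_j$ is a polynomial 1-form**, since it is a homogeneous part of $\omega$.

In the chart (2), the identity $\eta(R)=1$ gives $\eta=dt/t-\sum_j a_j(z)t^j\,dz$, with $a_j$ holomorphic on $D^*$. No negative $j$ occurs, because $D$ is invariant. So the foliation is given by (3), and
$$\eta_0=\frac{dt}{t}-a_0\,dz,\qquad \eta_j=-a_jt^j\,dz\quad(j\ge1). \tag{4}$$

Normalize $\tilde\omega$ in the same way. By §1, $(a_0-\tilde a_0)\,dz$ extends to a meromorphic form on $D\simeq\mathbb P^1$ with at most simple poles. Its residues vanish by (I), so it is holomorphic, hence zero. Therefore
$$a_0=\tilde a_0. \tag{5}$$

### Step 2. A criterion for being a polynomial

**Lemma 2.** *Let $u$ be holomorphic on $U$ and homogeneous of degree $k\ge1$. If $f\,(du-ku\,\eta_0)$ is a polynomial 1-form, then $u$ is a polynomial.*

*Proof.* Let $p\neq0$ be a point of the curve $\{xyf=0\}$. Near $p$, this curve is an orbit of $R$. Let $s\mapsto\sigma(s)$ be a small disc transverse to it, with $\sigma(0)=p$. Since $f$ is reduced, each $\sigma^*\eta_j$ has at most a simple pole. Write
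$$\sigma^*\eta_0=\lambda\,\frac{ds}{s}+dL,$$
with $\lambda\in\mathbb C$ and $L$ holomorphic.

By homogeneity and $\eta(R)=1$, the map $(\tau,s)\mapsto\tau\cdot\sigma(s)$ pulls $\eta$ back to
$$\frac{d\tau}{\tau}+\sum_{j\ge0}\tau^j\,\sigma^*\eta_j .$$
So, for an integer $N\ge1$, the residue of $\eta$ on the arc $s\mapsto s^N\cdot\sigma(s^k)$ is $N+k\lambda$. Lemma 1 gives
$$N+k\lambda\ne0\qquad\text{for all }N\ge1. \tag{6}$$

The function $w=e^{-kL}\,(u\circ\sigma)$ is holomorphic on a punctured disc. Let $\sum_{i\in\mathbb Z}w_is^i$ be its Laurent series. By hypothesis, the form
$$dw-k\lambda w\,\frac{ds}{s}=e^{-kL}\,\sigma^*(du-ku\,\eta_0)$$
has at most a simple pole. Its coefficient of $s^{-N-1}ds$ is $-(N+k\lambda)\,w_{-N}$. By (6), $w_{-N}=0$ for all $N\ge1$. Hence $u\circ\sigma$ extends holomorphically to $s=0$.

Now $(\tau,s)\mapsto\tau\cdot\sigma(s)$ is a local chart at $(1,0)$, and $u(\tau\cdot\sigma(s))=\tau^k\,u(\sigma(s))$. So $u$ extends holomorphically near $p$. It therefore extends to $\mathbb C^2\setminus\{0\}$, and to $\mathbb C^2$ by Hartogs' theorem. An entire homogeneous function is a polynomial, since the weights are positive. ∎

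### Step 3. The conjugacy as a power series

Fix $z_0\in D^*$. By (H), there is $\phi\in\mathrm{Diff}(\mathbb C,0)$ such that $\tilde H_\ell\circ\phi=\phi\circ H_\ell$ for every loop $\ell$ in $D^*$ based at $z_0$. Hence, for a path $\ell$ in $D^*$ from $z_0$ to $z$, the series
$$\psi(t,z)=\tilde H_\ell\circ\phi\circ H_\ell^{-1}(t)$$
does not depend on the choice of $\ell$. Write
$$\psi=t\,v,\qquad v=\sum_{k\ge0}v_k,\qquad v_k=c_k(z)\,t^k .$$
The $c_k$ are holomorphic on $D^*$, and $c_0$ has no zero. Thus $v_k$ is a holomorphic function on $U$, homogeneous of degree $k$.

By construction, $\psi$ carries solutions of (3) to solutions of the corresponding equation for $\tilde{\mathcal F}$. That is,
$$\partial_z\psi+\partial_t\psi\sum_{j\ge0}a_jt^{j+1}=\sum_{j\ge0}\tilde a_j\psi^{j+1}.$$
Substitute $\psi=tv$ and $\partial_t\psi=v+Rv$, divide by $t$, and use (5):
$$\partial_zv+a_0\,Rv=\sum_{j\ge1}t^j\big(\tilde a_j\,v^{j+1}-a_j\,(v+Rv)\big).$$
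Multiplying by $dz$ and using (4), we get
$$dv-(Rv)\,\eta_0=\sum_{j\ge1}\big((v+Rv)\,\eta_j-v^{j+1}\,\tilde\eta_j\big). \tag{7}$$

We claim that every $v_k$ is a polynomial in $x,y$. In degree $0$, equation (7) reads $dv_0=0$, so $v_0$ is a nonzero constant.

In degree $k\ge1$, the left side of (7) is $dv_k-kv_k\eta_0$. The right side is a linear combination of the forms $\eta_j,\tilde\eta_j$ with $1\le j\le k$, whose coefficients are polynomials in $v_0,\dots,v_{k-1}$. By induction, its product with $f$ is a polynomial 1-form. Lemma 2 shows that $v_k$ is a polynomial, which proves the claim.

So $v=\sum v_k$ is a unit of $\mathbb C[[x,y]]$, and
$$\Psi(x,y)=(v^\alpha x,\;v^\beta y)$$
is a formal diffeomorphism. In the chart (2) it reads $(t,z)\mapsto(\psi(t,z),z)$. Hence $\Psi^*\tilde\omega\wedge\omega$ vanishes after the substitution (2). This substitution sends distinct monomials to distinct monomials, so $\Psi^*\tilde\omega\wedge\omega=0$. The formal case is proved.

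### Step 4. Convergence

In the analytic case $\phi$ converges. Solutions of (3) depend holomorphically on their initial values, so $v(t,z)$ is holomorphic near $\{0\}\times D^*$.

Choose a circle $|z|=r$ contained in $D^*$. By compactness, for small $\varepsilon>0$ the series $\sum c_k(z)t^k$ converges uniformly on the torus $\{|t|=\varepsilon,\ |z|=r\}$. By (2), this torus is
$$\{\,|x|=\varepsilon^\alpha r^m,\ \ |y|=\varepsilon^\beta r^n\,\},$$
the distinguished boundary of a bidisc centred at $0$. The partial sums of $\sum v_k$ are polynomials in $x,y$. By the maximum principle, they converge uniformly on the whole bidisc. Hence $v\in\mathbb C\{x,y\}$, and $\Psi$ is analytic. ∎

## 4. The index condition

This section is not used in the proof. It compares the theorem with the statements printed in [G].

### A counterexample without (I)

Take $f=xy(y-x)$ and, for $\mu\in\mathbb C\setminus\mathbb R$,
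$$\omega_\mu=y\big(y+(\mu-1)x\big)\,dx-\mu x^2\,dy .$$
With $x=t$ and $y=tz$,
$$\frac{\omega_\mu}{f}=\frac{dx}{x}+\mu\frac{dy}{y}-\mu\frac{d(y-x)}{y-x}=\frac{dt}{t}+\mu\frac{dz}{z}-\mu\frac{dz}{z-1}.$$
After one blow-up, the singular points are $z=0,1,\infty$. They have the form (1), with indices $-\mu,\ \mu,\ -1$. So $\omega_\mu$ defines a quasi-homogeneous foliation with separatrix $f=0$.

The leaves are $t=\mathrm{const}\cdot\big((z-1)/z\big)^\mu$. The holonomies around $0$ and $1$ are therefore $t\mapsto e^{-2\pi i\mu}t$ and $t\mapsto e^{2\pi i\mu}t$.

It follows that $\omega_i$ and $\omega_{1+i}$ have the same separatrix and identical holonomy representations. Their sets of indices differ, so they are not conjugate, even formally.

For this pair, path lifting gives a constant multiple of $v=(y-x)/y$, which has a pole along a separatrix. The argument of [G] uses (I) tacitly where it asserts that the lifted map is bounded near the special fibres.

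### When (I) can be omitted

**Proposition.** *Consider quasi-homogeneous foliations with a fixed separatrix $S$.*

1. *If $S$ is irreducible, any two of them satisfy (I).*
2. *If all the indices on $D$ of two of them have negative real part, then (H) implies (I). This applies, for example, when all the singular points on $D$ are saddles.*
3. *If $S$ is reducible, there are two of them that have identical holonomy and are not formally conjugate.*

*Proof.* (1) Here $f=y^\alpha-\kappa x^\beta$. With the normalization of Step 1, the polynomial form $f(\eta_0-\tilde\eta_0)$ has degree $\alpha\beta$ and vanishes on $R$. So it equals $h\,(\alpha x\,dy-\beta y\,dx)$ for a polynomial $h$.

A monomial $x^iy^j$ of $h$ would satisfy $\alpha(i+1)+\beta(j+1)=\alpha\beta$. Then $\beta$ would divide $i+1$, and the left side would exceed $\alpha\beta$. Hence $h=0$ and $a_0=\tilde a_0$, which gives (I).

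(2) The holonomy around a singular point of index $\nu$ has multiplier $e^{2\pi i\nu}$. So (H) implies that corresponding indices differ by integers. By the Camacho–Sad formula [CS], the indices on $D$ add up to $D\cdot D=-1$. All their real parts therefore lie in $[-1,0)$, and those integers are zero.

(3) Let $f_1,\dots,f_r$ be the irreducible factors of $f$, of degrees $\delta_1,\dots,\delta_r$, with $r\ge2$. Choose $\lambda_1,\dots,\lambda_r$ linearly independent over $\mathbb Q$ with $\sum\delta_j\lambda_j=1$, and put
$$\eta=\sum_j\lambda_j\,\frac{df_j}{f_j}.$$
The residue of $E^*\eta$ along each component of $E^{-1}(S)$ is a nontrivial combination of the $\lambda_j$ with nonnegative integer coefficients. So no residue vanishes, and no ratio of two residues is a negative rational. The local forms (1) follow, and $f\eta$ defines a quasi-homogeneous foliation with separatrix $S$. Its equation (3) is linear.

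For an integer $N$, replace $(\lambda_1,\lambda_2)$ by $(\lambda_1+N\delta_2,\ \lambda_2-N\delta_1)$. The relation $\sum\delta_j\lambda_j=1$ persists. Hence the $\mathbb Q$-span of the $\lambda_j$ is unchanged, and they remain independent.

This change adds $N\,dq/q$ to $\eta$, where $q=f_1^{\delta_2}/f_2^{\delta_1}$ is a nonconstant rational function of $z$ with no zero or pole in $D^*$. The solutions of (3) are multiplied by the single-valued function $q^{-N}$, so the holonomy is unchanged. The index at a zero of $q$ changes by $-N\operatorname{ord}q$. For large $N$ the two sets of indices differ, so the foliations are not formally conjugate. ∎

Thus, for a given $S$, holonomy alone classifies the foliations exactly when $S$ is irreducible. For every $S$, holonomy and indices together classify them, both analytically and formally.
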